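\documentclass[a4paper]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\proofstep}[1]{\medbreak{\noindent\itshape #1.}}

\title{The critical width of kinetic mean field Langevin training}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how width and time trade against each other when a two-layer
network with $2$-homogeneous features, such as a ReLU network with weight decay,
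is trained by the kinetic mean field Langevin dynamics. Fix the accuracy and the
weight decay. With $N\ge\mathrm{poly}(d)$ neurons of dimension $d$, the dynamics
reaches the global minimum of the risk, to this accuracy, in time
$\mathrm{poly}(d)\,(1+e^{O(d)}/N)$. Conversely, for a ReLU network with Gaussian
inputs and a target that depends on one coordinate, the product of width and time
must be $e^{\Omega(d)}$. The width at which training becomes polynomially fast is
therefore $e^{\Theta(d)}$. When the accuracy and the weight decay are powers of a
small parameter $\varepsilon$, the least product of width and time is
$\varepsilon^{-\Theta(d)}$ in the worst case. The proofs are based on time
reversal. They use no logarithmic Sobolev inequality and no bound on second
derivatives of the features.
\end{abstract}

\tableofcontents

\section{Introduction}

Mean field theory describes the training of a wide two-layer network as the
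motion of particles that minimize a convex functional of their empirical measure
\cite{MMN,CB,HRSS}. When the gradient steps carry momentum and Gaussian noise,
the particles follow the \emph{kinetic mean field Langevin} (MFL) dynamics.
Chen, Lin, Ren and Wang \cite{CLRW} proved that this dynamics converges
exponentially fast, at a rate uniform in the number $N$ of particles, with the
aim of explaining why momentum training is efficient. Their rate depends on a
logarithmic Sobolev constant. For networks at temperature $\tau$, the available
bound on this constant is $e^{-O(1/\tau)}$, and it does not improve with $N$.
The theory thus leaves open how long training takes at small temperature and what
is gained by adding neurons. Bach and Chizat \cite{BC} point to the same two
quantities, the running time and the number of particles, as missing from the
qualitative theory of homogeneous networks. For such networks we show that the
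cost of training is exponential in the dimension, that this cost bears on the
\emph{product} of width and time, and that it can be paid entirely in width.

\subsection{Settings and main results}

We begin with an informal account. For a measure $m$ on $\R^d$ let
\[
F(m)=R\Bigl(\int\Phi\,dm\Bigr)+\frac\lambda2\int|x|^2\,m(dx),
\]
and let the neurons $X^1,\dots,X^N$ evolve by
\begin{equation}\label{eq:ps}
\begin{aligned}
dX^i_t&=V^i_t\,dt,\\
dV^i_t&=-V^i_t\,dt-D_mF(\mu_{\mathbf X_t},X^i_t)\,dt+\sqrt{2\tau}\,dW^i_t,
\qquad \mu_{\mathbf X_t}=\frac1N\sum_{j=1}^N\delta_{X^j_t},
\end{aligned}
\end{equation}
where the $W^i$ are independent Brownian motions. We assume that
\begin{itemize}
\item the feature map $\Phi$ is positively $2$-homogeneous and Lipschitz on the
unit sphere;
\item the loss $R$ is convex and has a Lipschitz gradient.
\end{itemize}
Let $Q$ be a bound on $1/\lambda$, on $1/(\tau d)$ and on the size of the initial
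data. Say that training has succeeded when $\E F(\mu_{\mathbf X_t})-\inf F$ is
$O(\tau d\log Q)$. Up to the logarithm, this is the error caused by the noise
itself. We prove that
\begin{itemize}
\item for every $N\ge\mathrm{poly}(d,Q)$, training has succeeded at all times
\[
t\ge\mathrm{poly}(d,Q)\,\bigl(1+e^{O(d\log^2Q)}/N\bigr);
\]
\item at polynomial width, it has succeeded at all times $t\ge Q^{O(d)}$;
\item for a ReLU network with Gaussian inputs, it fails as long as
$N(1+t)\le Q^{d/120}$.
\end{itemize}

\subsection{Related works}

\paragraph{Functional inequalities.}
Exponential convergence of the overdamped MFL dynamics under a uniform
logarithmic Sobolev inequality (LSI) is due to \cite{NWS,Chi22}. Particle
approximations uniform in time are obtained in \cite{CRW}, in \cite{CLRW,FW} for
the kinetic dynamics, and with sharp local rates under displacement convexity in
\cite{AL}. An LSI uniform in $N$ is proved in \cite{CNZ,Wang}. For networks with
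bounded features, this approach gives accuracy $\varepsilon$ in time
$e^{O(d/\varepsilon)}$, up to logarithms in the exponent, whatever the width.
In \cite{MWE} the dimension is replaced by an effective one.
Wang, Mousavi-Hosseini and Chizat \cite{WMC} show that the uniform LSI fails for
the homogeneous parametrization at small weight decay, and they turn to a bilevel
dynamics. Tsipory et al.\ \cite{TGHSS} avoid Gibbs functional inequalities by a
thermodynamic argument, and prove convergence of the empirical loss for finite
deep networks.

\paragraph{Homogeneous networks.}
Chizat and Bach \cite{CB} observed that a neuron lying in a descent direction
grows exponentially. They deduced that the noiseless flow at infinite width can
only converge to a global minimizer; see \cite{PPP} for recent extensions.
Chizat \cite{ChiSparse} obtains rates with exponentially many particles when
their directions are trained much more slowly than their norms. Birth--death
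terms are another way of putting mass in descent directions \cite{RJBV}.
Without noise, polynomial width suffices for certain structured problems
\cite{GWB,GB}.

\paragraph{Comparison to \cite{WLLM}.}
The closest earlier result is that of Wei, Lee, Liu and Ma. They treat
differentiable $2$-homogeneous features at infinite width, and they modify the
gradient flow by constantly reinitializing a small fraction of the neurons on the
sphere. They prove convergence in polynomial time. We borrow their dichotomy:
either the network moves, or the mass in a descent direction is amplified.
In their dynamics that mass is supplied by the algorithm. In \eqref{eq:ps}
nothing is reinitialized and there are finitely many neurons, so we have to
estimate how often a neuron finds such a direction by itself. This estimate is
what determines the width.

\subsection{Main contributions}

\paragraph{Speed-up by width.}
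The upper bound on the training time decreases like $1/N$ until it becomes
polynomial. It does not come from propagation of chaos: a comparison with the
mean field flow up to time $t$ would typically need a width exponential in $t$.
We work with the $N$-particle system itself and show that the neurons search for
descent directions essentially in parallel. One success is enough to move the
network.

\paragraph{Sharpness.}
The lower bound also has the form $e^{\Omega(d)}/N$, and it holds for an ordinary
ReLU network and a single-index target. At fixed accuracy the two bounds identify
the critical width as $e^{\Theta(d)}$. To our knowledge, no such two-sided
relation between width and time has been published for MFL training.

\paragraph{Time reversal in place of hypocoercivity.}
Bounds on the Hessian are unavailable for ReLU features. We use instead Euler's
identity for homogeneous functions and the reversibility of Langevin dynamics.
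Several of the tools are classical: the identification of dissipation with a
relative entropy between forward and backward paths \cite{Crooks,KPV},
Jarzynski's exponential identity \cite{Jar}, the forward--backward martingale
decomposition \cite{LZ}, one-step overlaps \cite{LS} and canonical paths
\cite{DS}. The obstruction in the lower bound is an entropic barrier like the one
in tensor PCA \cite{BGJ}.

\subsection{Notations}

We write $z=(x,v)\in\R^{2d}$ and $\mathbf z=(z^1,\dots,z^N)$. For a function $f$
on $\R^{2d}$ we put $\av f=\frac1N\sum_if(z^i)$, and $\av f_t$ is its value at
$\mathbf Z_t=(\mathbf X_t,\mathbf V_t)$. We set $Y(z)=x\cdot v+\frac12|x|^2$.
The open ball of radius $r$ about $0$ is $B_r$. The letters $C$ and $c$ denote
positive constants that depend only on the constant $L$ introduced below, and
they may change from line to line. Numbered constants do not change.

The relative entropy is denoted by $\KL$. We use the standard inequalities
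\begin{gather}
\E_P\zeta\le\KL(P|P')+\log\E_{P'}e^\zeta,\qquad
\E\zeta^+\le\log(1+\E e^\zeta),\label{eq:dv}\\
P(A)\ge\tfrac12\ \Longrightarrow\ P'(A)\ge\tfrac14e^{-2\KL(P|P')}.\label{eq:event}
\end{gather}
If $P$ and $P'$ are the laws of two kinetic diffusions at temperature $\tau$
with the same initial law, whose velocity drifts differ by $u$, Girsanov's
theorem gives $\KL(P|P')=\frac1{4\tau}\E_P\int|u|^2dt$.

The \emph{free process} in $\R^{2n}$ solves $dX=V\,dt$, $dV=\sqrt{2\tau}\,dW$.
Its transition law at a time $s\le2$ is Gaussian. Its covariance lies between
$c\tau s^3$ and $C\tau s$, and the maximum of its density is
$\bigl(\sqrt3/(2\pi\tau s^2)\bigr)^n$.

\paragraph{Organization of paper.}
Section~\ref{sec:main} contains the hypotheses and the theorems.
Section~\ref{sec:app} applies them to ReLU networks and proves the lower bound.
Section~\ref{sec:one} studies one neuron in a frozen potential, and
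Section~\ref{sec:ps} deduces the upper bounds for the particle system.
Two technical lemmas are proved in the appendices.

\section{Assumptions and main results}\label{sec:main}

\paragraph{Assumptions.}
Let $d\ge2$, $L\ge1$ and $0<\lambda\le1$, and let $\mathcal H$ be a separable
real Hilbert space. The feature map $\Phi:\R^d\to\mathcal H$ satisfies
\begin{equation}\label{eq:phi}
\Phi(rx)=r^2\Phi(x)\quad(r\ge0),\qquad
\|\Phi(x)-\Phi(x')\|\le L\,(|x|\vee|x'|)\,|x-x'|.
\end{equation}
The loss $R:\mathcal H\to[0,\infty)$ satisfies
\begin{equation}\label{eq:R}
R\text{ is convex},\qquad\nabla R\text{ is $L$-Lipschitz},\qquad R(0)\le L.
\end{equation}
In particular $\|\nabla R\|^2\le2LR$. We put
$F_*=\inf_{\mathcal P_2(\R^d)}F$, so that $0\le F_*\le F(\delta_0)\le L$.

\paragraph{Particle system.}
For $y\in\mathcal H$ define the $2$-homogeneous potential
\[
U_y(x)=\bigl(\nabla R(y),\Phi(x)\bigr)_{\mathcal H}+\frac\lambda2|x|^2 .
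\]
With $y=\int\Phi\,dm$, it is the linear derivative of $F$ at $m$, and
$D_mF(m,\cdot)=\nabla U_y$. The map $\Phi$ is differentiable almost everywhere,
with $\|D\Phi(x)\|_{\mathrm{op}}\le L|x|$, and we set $D\Phi=0$ elsewhere.
The system \eqref{eq:ps} then has a weak solution, which is unique in law
(Lemma~\ref{lem:smooth}). Throughout, $Q\ge2$ is any number such that
\begin{equation}\label{eq:Q}
\frac1\lambda\le Q,\qquad\frac1Q\le\tau d\le1,\qquad
\E\bigl[\av{|z|^2}_0^4\bigr]\le Q.
\end{equation}
Nothing else is assumed about the initial law. For example, all the neurons may
start at the same point. Note that $Q$ need not grow with $d$.

\paragraph{Main results.}
The first theorem gives the gain in time that comes from width.

\begin{thm}[Speed-up by width]\label{thm:wide}
Assume \eqref{eq:phi}, \eqref{eq:R} and \eqref{eq:Q}. There is a constant
$C=C(L)$ such that, whenever
\[
N\ge(dQ)^C\qquad\text{and}\qquad
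t\ge(dQ)^C\Bigl(1+\frac{e^{Cd\log^2Q}}N\Bigr),
\]
we have
\begin{equation}\label{eq:goal}
\E F(\mu_{\mathbf X_t})-F_*\le C\,\tau d\log Q.
\end{equation}
\end{thm}

For narrow networks, one logarithm can be removed from the exponent.

\begin{thm}[Narrow networks]\label{thm:narrow}
Under the same assumptions, there is a constant $C=C(L)$ such that
\eqref{eq:goal} holds whenever $N\ge(dQ)^C$ and $t\ge N^CQ^{Cd}$.
\end{thm}

Both theorems are proved in Section~\ref{sec:end}.

For the lower bound, write $x=(b,w)\in\R\times\R^{d-1}$, let $\xi$ be a standard
Gaussian vector in $\R^{d-1}$, and let $\mathcal H=L^2(\xi)$. For even $k$, let
$h_k$ be the Hermite polynomial of degree $k$ and unit norm, with its sign chosen
so that $\sigma_k=\E[(\xi_1)_+h_k(\xi_1)]$ is positive. Consider
\begin{equation}\label{eq:ex}
\Phi(x)=b\,(w\cdot\xi)_+,\qquad R(y)=\tfrac12\|y-h_k(\xi_1)\|^2,\qquad
\lambda=\sigma_k/2.
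\end{equation}
The assumptions hold with $L=2$, and $\lambda$ is of order $k^{-5/4}$. We start
all the coordinates as independent centered Gaussians, with variance
$\tau/\lambda$ for the positions and $\tau$ for the velocities.

\begin{thm}[Lower bound]\label{thm:lower}
There is a universal $k_0$ with the following property. In the problem
\eqref{eq:ex}, for every even $k\ge k_0$, every $d\ge3$ and every
$\tau\le\lambda^3/d$,
\[
N(1+t)\le\lambda^{-d/40}\quad\Longrightarrow\quad
\E F(\mu_{\mathbf X_t})-F_*\ge\lambda^2/2 .
\]
\end{thm}

The proof is given in Section~\ref{sec:lower}. Together, the three theorems
determine the cost of training in this problem.

\begin{cor}[Critical width and optimal work]\label{cor:sharp}
Consider \eqref{eq:ex} with $k$ even and large enough, $d\ge3$ and
$\tau=\lambda^3/d$. Call $(N,t)$ successful if
$\E F(\mu_{\mathbf X_t})-F_*\le\lambda^2/4$. With a universal constant $C$:
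\begin{enumerate}
\item[(i)] If $N\ge e^{Cd\log^2\lambda}$, then $(N,t)$ is successful for every
$t\ge(d/\lambda)^C$. If $N\le\lambda^{-d/80}$, then it is unsuccessful for every
$t\le\lambda^{-d/80}-1$.
\item[(ii)] The infimum of $N(1+t)$ over successful pairs lies between
$\lambda^{-d/40}$ and $\lambda^{-Cd}$.
\end{enumerate}
\end{cor}

\begin{proof}
Condition \eqref{eq:Q} holds with $Q=\lambda^{-3}$. For large $k$ the right-hand
side of \eqref{eq:goal} is at most $\lambda^2/4$. Now apply the theorems, using
$dQ\le Q^{2d}$.
\end{proof}

\begin{rem}
Fix $k$. By (i), the expected losses at width $\lfloor\lambda^{-d/80}\rfloor$ and
at all sufficiently large widths differ by at least $\lambda^2/4$ at a time
polynomial in $d$. Hence, in any uniform-in-time propagation of chaos estimate
for the loss of the form $C_dN^{-\kappa}$ with a fixed $\kappa>0$, the constant
$C_d$ grows exponentially with $d$.
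\end{rem}

\begin{rem}
For a friction $\gamma$ and noise $\sqrt{2\gamma\tau}$, the substitution
$t'=\gamma t$, $V'=V/\gamma$ leads to \eqref{eq:ps} with $F/\gamma^2$ and
$\tau/\gamma^2$, so the upper bounds can be applied after rescaling.
The proof of Theorem~\ref{thm:lower} works unchanged for every
$\gamma\ge2\sqrt\lambda$. No tuning of the momentum in this range removes the
exponential cost.
\end{rem}

\paragraph{Comments on the assumptions.}
Homogeneity cannot simply be dropped. If $F$ is linear and given by a double-well
potential, the particles are independent, width has no effect, and leaving the
wrong well takes a time $e^{c/\tau}$. Some error of order $\tau d$ is also
unavoidable in \eqref{eq:goal}, as the case $R=0$ shows.

The results have three limitations. As a function of the accuracy, the logarithm
of the critical width is only located between $cd\log Q$ and $Cd\log^2Q$.
We work in continuous time and do not optimize the polynomial factors, so we make
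no claim that momentum is faster than overdamped training. Finally, we control
the loss and not the distance to the invariant law.

\section{Application: training ReLU networks}\label{sec:app}

\subsection{Arbitrary data}

Let $(\xi,\upsilon)$ be a random input and label, with $\xi\in\R^{d-1}$.
One coordinate of $\xi$ may be constant, to provide a bias. The law of the pair
may be an empirical measure or a population distribution. Put
$\Sigma=\E[\xi\xi^{\mathsf T}]$ and take
\[
\mathcal H=L^2(\xi,\upsilon),\qquad\Phi(b,w)=b\,(w\cdot\xi)_+,\qquad
R(y)=\E\,\ell(\upsilon,y),
\]
where $\ell\ge0$ is convex in its second argument and has a uniformly Lipschitz
derivative in it. The square and logistic losses are examples. We have
\[
\|\Phi(x)-\Phi(x')\|
\le\|\Sigma\|_{\mathrm{op}}^{1/2}\bigl(|b-b'||w|+|b'||w-w'|\bigr)
\le(2\|\Sigma\|_{\mathrm{op}})^{1/2}(|x|\vee|x'|)\,|x-x'|.
\]
So $L$ depends only on $\|\Sigma\|_{\mathrm{op}}$, on the smoothness of $\ell$
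and on $\E\,\ell(\upsilon,0)$. In particular, the bounds do not depend on the
sample size.

Let $f=\int(w\cdot\xi)_+\,\nu(dw)$, where $\nu$ is a signed measure on the unit
sphere with total variation $\|\nu\|$. Placing neurons at the points
$\|\nu\|^{1/2}(\pm1,w)$ gives $F_*\le R(f)+\lambda\|\nu\|$. Under the conditions
of Theorem~\ref{thm:wide} or~\ref{thm:narrow}, the expected risk of the trained
network is thus at most $R(f)+\lambda\|\nu\|+C\tau d\log Q$, for every such $f$.

\subsection{A single-index problem}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
\proofstep{The landscape}
Two Gaussian integrations by parts give $\sigma_k=(k-3)!!/\sqrt{2\pi k!}$, which
is of order $k^{-5/4}$. Write $w=(w_1,w_\perp)$ and $q=w_1/|w|$. Then
$(h_k,\Phi(x))_{\mathcal H}=2\lambda b|w|q^k$, and therefore
\[
F(\mu_{\mathbf x})=\frac12+\frac12\|\av\Phi\|^2
+\Bigl\langle\frac\lambda2|x|^2-2\lambda b|w|q^k\Bigr\rangle .
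\]
Placing all neurons at $b=w_1=\sqrt{2\lambda}$, $w_\perp=0$ shows that
$F_*\le\frac12-\lambda^2$. On the other hand $F(\mu_{\mathbf x})\ge\frac12$ if
$q^k\le\frac12$ for every neuron. Since $F\ge F_*$, it suffices to show that the
latter holds at time $t$ with probability at least $\frac12$.

\proofstep{Neurons that feel only the weight decay}
Let $(\bar X^i,\bar V^i)$ solve \eqref{eq:ps} with $R=0$, with the same initial
data and noise. It is a stationary Gaussian process, and its position and
velocity at a given time are independent. Set $\rho^2=\tau d/\lambda\le\lambda^2$
and $\theta=\lambda^{1/10}$, and define
\[
S=\{|x|\ge\rho/\theta\}\cup\{|w_\perp|\le2\theta\rho\},\qquad
S'=\{|x|\ge\rho/(2\theta)\}\cup\{|w_\perp|\le3\theta\rho\}.
\]
The coordinates of $\bar X^i_s$ have variance $\rho^2/d$. For large $k$ and
$d\ge3$,
\[
\Prob(\bar X^i_s\in S')\le2^{d/2}e^{-d/(16\theta^2)}+(C\theta)^{d-2}
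\le\tfrac12\theta^{d/4}.
\]
The function $\psi=(1-\mathrm{dist}(\cdot,S)/(\theta\rho))_+$ equals $1$ on $S$,
vanishes outside $S'$ and is $1/(\theta\rho)$-Lipschitz. Also
$\E|\bar V^i_s|\le\sqrt\lambda\rho\le\theta\rho$. Hence
\[
\Prob(\bar X^i\text{ visits $S$ during }[0,t])
\le\E\psi(\bar X^i_0)+\E\int_0^t\Bigl|\frac d{ds}\psi(\bar X^i_s)\Bigr|ds
\le\tfrac12(1+t)\theta^{d/4}.
\]
If $N(1+t)\le\lambda^{-d/40}=\theta^{-d/4}$, then with probability at least
$\frac12$ no $\bar X^i$ visits $S$ during $[0,t]$. We work on this event.

\proofstep{Comparison}
The difference $D^i=X^i-\bar X^i$ solves
$\ddot D^i+\dot D^i+\lambda D^i=f^i$ with zero initial data, where, almost
everywhere in time,
\[
|f^i|\le2\av{|x|^2}\,|X^i|+2\lambda(k+2)\,|q^i|^{k-1}|X^i|.
\]
As $\lambda\le\frac14$, the Green function of this equation is nonnegative and
has integral $1/\lambda$. So $|D^i_s|\le\lambda^{-1}\sup_{[0,s]}|f^i|$.

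As long as $\max_i|D^i|\le\theta\rho$, we have $|X^i|\le2\rho/\theta$ and
$|w^i_\perp|\ge\theta\rho$. Therefore $(q^i)^2\le1-\theta^4/4$, and
$|q^i|^{k-1}\le e^{-c\sqrt k}$ because $\theta^4$ is of order $k^{-1/2}$.
It follows that
\[
\frac{|f^i|}\lambda\le\frac{16\rho^3}{\lambda\theta^3}
+\frac{4(k+2)\rho}\theta e^{-c\sqrt k}\le\frac{\theta\rho}2
\]
for large $k$, since $\rho^2/(\lambda\theta^4)\le\lambda^{3/5}$. By continuity,
$\max_i|D^i|\le\theta\rho$ on the whole of $[0,t]$. In particular
$(q^i)^k\le\frac12$ for all $i$ at time $t$.
\end{proof}

\section{A single neuron in a frozen potential}\label{sec:one}

\subsection{Time reversal}

For a path $(X,V)$ on $[0,T]$ with $\dot X=V$, let
$\Theta(X,V)_t=(X_{T-t},-V_{T-t})$. The following lemma is classical. We include
a proof because our potentials are not confining.

\begin{lem}\label{lem:rev}
Let $U:\R^n\to\R$ have a locally Lipschitz gradient, and let
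$H=U+\frac12|v|^2$. Suppose that
$dX=V\,dt$, $dV=-(V+\nabla U(X))\,dt+\sqrt{2\tau}\,dW$ does not explode, and let
$P_z$ be its law on $[0,T]$ when started at $z$. Then the measure
$\mathbb M=\int e^{-H(z)/\tau}P_z\,dz$ is invariant under $\Theta$.
In particular $e^{-H/\tau}dz$ is an invariant measure.
\end{lem}

\begin{proof}
Let $\mathbb W$ be the law of the free process started from Lebesgue measure.
It is $\Theta$-invariant: Brownian motion started from Lebesgue measure is
symmetric and reversible, and given $V$ the map $X_0\mapsto X_T$ is a
translation. By the formulas of Girsanov and It\^o,
\[
\log\frac{d\mathbb M}{d\mathbb W}=-\frac{H(Z_0)+H(Z_T)}{2\tau}+\frac{nT}2
-\frac1{2\tau}\int_0^T\nabla U(X)\cdot dV
-\frac1{4\tau}\int_0^T\bigl(|\nabla U(X)|^2+|V|^2\bigr)dt .
\]
Since $t\mapsto\nabla U(X_t)$ is Lipschitz, the integral against $dV$ is a
Riemann--Stieltjes integral. Each term on the right is $\Theta$-invariant.
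\end{proof}

For the rest of this section we fix $K=2L^2+2$ and a positively $2$-homogeneous
potential $U:\R^d\to\R$ such that $\nabla U$ is Lipschitz and
\begin{equation}\label{eq:K}
|\nabla U(x)|\le K|x|.
\end{equation}
No constant will depend on the Lipschitz constant of $\nabla U$.
We put $H=U+\frac12|v|^2$ and consider, at temperature $1/d$,
\begin{equation}\label{eq:one}
dX_t=V_t\,dt,\qquad
dV_t=\bigl(-V_t-\nabla U(X_t)+\beta_t\bigr)dt+\sqrt{2/d}\,dW_t .
\end{equation}
The perturbation $\beta$ is zero until Section~\ref{sec:growth}. When $\beta=0$,
Euler's identity $x\cdot\nabla U=2U$ shows that the generator $\mathcal A$
satisfies
\begin{equation}\label{eq:virial}
\mathcal AH=1-|v|^2,\qquad\mathcal AY=|v|^2-2U.
\end{equation}

In this section Lebesgue measure on $\R^{2d}$ is normalized by $|B_r|=r^{2d}$.
Since $(d/e)^d\le d!\le d^d$, the free transition density at time $s$ is then at
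most $(3/s^2)^d$, and $\int e^{-d\varsigma|z|^2}dz\le\varsigma^{-d}$ for
$\varsigma>0$.

\subsection{Descent to the origin}

A neuron of large norm cannot be turned cheaply, so we first bring it to the
origin. This can be done unless it meets negative energies on the way.

\begin{lem}\label{lem:descent}
There are constants $C_1,C_2\ge1$ such that, for every $a\ge C_1$ and every
starting point $z$, the following event has probability at least
$(2+|z|)^{-C_2ad}$: the process reaches
$\{H\le-a\}\cup\{|\cdot|^2\le C_1a\}$ by time $C_2|z|^2$, and its norm does not
exceed $C_2|z|$ until then.
\end{lem}

\begin{proof}
Let $\mathcal O=\{H>-a,\ |z|^2>C_1a\}$, and let $\vartheta$ be the exit time from
$\mathcal O$. We may suppose that the starting point is in $\mathcal O$. In this
proof the constants $C$ do not depend on $C_1$, which is taken large.

\proofstep{A controlled process}
Put $\ell=H+Y/4$ and $S=\nabla_v\ell=v+x/4$. By \eqref{eq:virial},
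$\mathcal A\ell=1-\frac12|v|^2-\frac12H$. Up to time $\vartheta$, add to the
velocity the bounded drift $u=-99a\,S/|z|^2$. Denote the new law by $\tilde P$ and
the new generator by $\tilde{\mathcal A}$. We have $|z|^2\le33(|S|^2+|v|^2)$.
If $C_1\ge198$, then on $\mathcal O$
\[
\tilde{\mathcal A}\ell\le1+\frac a2-99a\,\frac{|v|^2+|S|^2}{|z|^2}\le-a.
\]

\proofstep{A coercive Lyapunov function}
Let $q=|x|^2/16+a$. Choose a smooth convex function $\chi$ with
$\chi(s)=\frac12$ for $s\le0$ and $\chi(s)=s$ for $s\ge1$, and set
$\Lambda=q\,\chi(\ell/q)$. Then
$\ell\vee\frac q2\le\Lambda\le\ell\vee q$. Since
$\ell\ge\frac14|v|^2-C|x|^2$, we have $|z|^2\le C\Lambda$ everywhere.
On $\mathcal O$ we also have $\Lambda\le C|z|^2$.

Consider a point of $\mathcal O$ where $\ell\le q$. There
$C_1a<|z|^2\le Cq$, so $|x|^2\ge64a$ if $C_1$ is large. Moreover
$Y/4\le q-H\le|x|^2/16+2a$, that is, $x\cdot v\le8a-|x|^2/4$. Thus
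$\tilde{\mathcal A}q=x\cdot v/8\le-a$ at such a point. With $s=\ell/q$,
\[
\tilde{\mathcal A}\Lambda=\chi'(s)\,\tilde{\mathcal A}\ell
+\bigl(\chi(s)-s\chi'(s)\bigr)\tilde{\mathcal A}q+\chi''(s)\frac{|S|^2}{d\,q}.
\]
The coefficients $\chi'$ and $\chi-s\chi'$ are nonnegative and their sum is at
least $\frac12$. The second one vanishes for $s\ge1$, as does $\chi''$.
The last term is therefore at most $C$. For large $C_1$ we obtain on $\mathcal O$
\[
\tilde{\mathcal A}\Lambda\le-\frac a4,\qquad
\tilde{\mathcal A}\log\Lambda\le-\frac a{4\Lambda}.
\]

\proofstep{Cost of the control}
The first inequality gives $\tilde\E\vartheta\le4\Lambda(z)/a$ and shows that
$\Lambda(Z_{t\wedge\vartheta})$ is a supermartingale. So the event
\[
\Bigl\{\vartheta\le16\Lambda(z)/a,\ \sup_{t\le\vartheta}\Lambda(Z_t)\le4\Lambda(z)\Bigr\}
\]
has $\tilde P$-probability at least $\frac12$. We have $\Lambda\ge1$, and
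$|u|^2\le Ca^2/\Lambda$ on $\mathcal O$. The second inequality then gives
\[
\KL(\tilde P|P_z)=\frac d4\,\tilde\E\int_0^\vartheta|u|^2dt
\le Cad\log\Lambda(z).
\]
The lemma follows from \eqref{eq:event}.
\end{proof}

\subsection{Finding a descent direction}

Near the origin, every direction is accessible.

\begin{lem}\label{lem:local}
There is a constant $C_3$ such that, for $\varrho\ge1$, $|z|\le\varrho$,
$t\in[1,2]$ and any measurable $f:\R^{2d}\to[0,1]$ vanishing outside
$\overline B_\varrho$,
\[
\E_z\Bigl[f(Z_t);\ \sup_{s\le t}|Z_s|\le C_3\varrho\Bigr]
\ge e^{-C_3\varrho^2d}\Bigl(\int f\Bigr)^2 .
\]
\end{lem}

\begin{proof}
Let $\E^0$ refer to the free process started at $z$. Its density at time $t$ is
at least $e^{-C\varrho^2d}$ on $\overline B_\varrho$. Conditionally on an endpoint
in this ball, the path is Gaussian, its mean is bounded by $C\varrho$, and the
supremum of its centered part has second moment at most $C$. Hence
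$g=f(Z_t)\mathbf 1\{\sup_{s\le t}|Z_s|\le C\varrho\}$ satisfies
$\E^0g\ge\frac12e^{-C\varrho^2d}\int f$.

Let $\mathcal D$ be the Girsanov density of \eqref{eq:one} with respect to the
free process, stopped on leaving $B_{2C\varrho}$. The drift is $O(\varrho)$ in
this ball, so $\E^0\mathcal D^{-1}\le e^{C\varrho^2d}$. Finally
$(\E^0g)^2\le\E^0[g\mathcal D]\,\E^0\mathcal D^{-1}$, and
$\E^0[g\mathcal D]=\E_zg$.
\end{proof}

To go from the origin to a point of negative energy, we reverse a descent that
starts in the steepest direction. Such a descent cannot be interrupted.

\begin{prop}[Search]\label{prop:search}
There is a constant $C_4\ge1$ with the following property. Let $\delta\in(0,1]$
and suppose that $\min_{|x|=1}U\le-\delta$. Let $A\ge C_4$, $r\ge2$ and
$r^2\ge A/\delta$. From any point $|z|\le r$, with probability at least
$r^{-C_4Ad}$, the process reaches $\{H\le-A\}$ by time $C_4r^2$ and before
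leaving $B_{C_4r}$.
\end{prop}

\begin{proof}
Let $g=-\min_{|x|=1}U\in[\delta,K/2]$. Take $x_*$ on a minimizing ray with
$U(x_*)=-2A$. Its norm $r_*=\sqrt{2A/g}$ lies in $[2,2r]$. Let $D$ be the ball
with center $(x_*,0)$ and radius $1/r_*$. Then $D\subset B_{2r_*}$, and
$H\le-2A+2K+1\le-A$ on $D$.

\proofstep{From $D$ to the origin}
Put $a=9C_2^2A$, $\varrho^2=C_1a$ and $B=\overline B_\varrho$. Note that
$\varrho\le Cr$. Let $\mathcal P_t$ be the transition kernel of the process
killed on leaving $B_{Cr}$, with $C$ so large that this ball contains all the
paths considered below. On $\overline B_{2C_2r_*}$ we have
$H\ge-4C_2^2r_*^2g>-a$. So Lemma~\ref{lem:descent} shows that from any $z\in D$
the process reaches $B$ by time $4C_2r_*^2$, without being killed, with
probability at least $r^{-CAd}$. Let $T=4C_2r_*^2+2$. The strong Markov property
and Lemma~\ref{lem:local} with $f=\mathbf 1_B$ give
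\[
\int_0^T\mathcal P_t(z,B)\,dt\ge r^{-CAd}\qquad(z\in D).
\]

\proofstep{From the origin to $D$}
The sets $B$, $D$ and $B_{Cr}$ are symmetric under $v\mapsto-v$. By
Lemma~\ref{lem:rev},
\[
\int_De^{-dH(z)}\mathcal P_t(z,B)\,dz=\int_Be^{-dH(z)}\mathcal P_t(z,D)\,dz .
\]
Let $h(z)\ge\sup_{t\le T}\mathcal P_t(z,D)$ be the probability of reaching $D$ by
time $T$ without being killed. We have $e^{-dH}\ge1$ on $D$,
$e^{-dH}\le e^{CAd}$ on $B$, and $|D|=r_*^{-2d}$. Integrating over $t\in[0,T]$
gives $\int_Bh\ge r^{-CAd}$. Now apply Lemma~\ref{lem:local} with $t=1$ and
$f=h\mathbf 1_B$. It shows that from \emph{every} point of $B$ the process
reaches $D$ by time $T+1$, without being killed, with probability at least
$r^{-CAd}$.

\proofstep{Conclusion}
From $|z|\le r$, Lemma~\ref{lem:descent} with $A$ in place of $a$ leads either to
$\{H\le-A\}$ or to $B$. In the second case we continue to $D$.
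\end{proof}

\subsection{Exponential growth}\label{sec:growth}

A neuron of sufficiently negative energy grows exponentially. We need this in the
presence of a small adapted perturbation, which will represent the motion of the
rest of the network. The threshold on the energy does not depend on $d$ or on the
time horizon.

\begin{prop}[Growth]\label{prop:growth}
There is a constant $C_5$ with the following property. Let $r\ge2$,
$A\ge C_5\log r$ and $T\ge r^2$. Let $Z$ solve \eqref{eq:one} in some filtration,
starting from a point $z$ with $|z|\le r$ and $H(z)\le-A$. Suppose that $\beta$
is progressively measurable and
\[
|\beta_t|\le\frac{|X_t|}{3r(1+T)}.
\]
Then, with probability at least $\frac34$,
$\int_0^{T+1}|X_t|^2dt\ge e^{2T/r^2}$.
\end{prop}

\begin{proof}
Put $\alpha=r^{-2}$ and $s=c\,r^{-2}$, with $c$ small. Shift time so that the
process starts at time $-s$. For $t\ge0$ define
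\begin{gather*}
G_t(z)=H(z)-\alpha\,x\cdot v+\Bigl(\frac\alpha2+\alpha^2+\frac\alpha{1+t}\Bigr)|x|^2,
\qquad\varsigma_t=\frac\alpha{12(1+t)^2},\\
J_t=G_t(Z_t)-\varsigma_t|Z_t|^2,\qquad
\xi_t=J_t-G_0(Z_0)-2\alpha\int_0^tJ_u\,du .
\end{gather*}
We will show that $\xi$ is small compared with $A$, so that $J$ becomes very
negative by Gr\"onwall's argument.

\proofstep{Change of measure}
Let $\tilde\Prob$ be the measure under which $Z$ is the free process on $[-s,0]$,
and afterwards solves the unperturbed equation with potential $U+\alpha|x|^2$.
The drifts have linear growth, so the Girsanov density is a true martingale by
Bene\v s's criterion \cite[Corollary 3.5.16]{KS}. Write its value at time
$t\ge0$ as $\mathcal D^-\mathcal D_t$, where $\mathcal D^-$ corresponds to
$[-s,0]$. With $\sigma=\sqrt{2/d}$,
\[
\frac1d\log\mathcal D_t=-\frac\sigma2\int_0^t(2\alpha X+\beta)\cdot dW
-\frac14\int_0^t|2\alpha X+\beta|^2du .
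\]
Let $H'=H+\alpha|x|^2$ and $\Xi_t=H'(Z_t)-H'(Z_0)-\varsigma_t|Z_t|^2$.
Under $\tilde\Prob$ the density of $Z_0$ is at most $(3/s^2)^d$, and after time
$0$ the measure $e^{-dH'}dz$ is invariant by Lemma~\ref{lem:rev}. Hence
\begin{equation}\label{eq:jar}
\E\bigl[\mathcal D^-\mathcal D_t\,e^{d\,\Xi_t}\bigr]
\le\Bigl(\frac3{s^2}\Bigr)^d\int e^{-d\varsigma_t|z|^2}dz
\le\Bigl(\frac3{s^2\varsigma_t}\Bigr)^d .
\end{equation}

\proofstep{Use of homogeneity}
By It\^o's formula and \eqref{eq:virial},
\[
\sigma\int_0^tX\cdot dW=Y(Z_t)-Y(Z_0)-\int_0^t\bigl(|V|^2-2U+X\cdot\beta\bigr)du .
\]
Set $\mathcal M_t=\frac\sigma2\int_0^t\beta\cdot dW-\frac14\int_0^t|\beta|^2du$,
so that $\E e^{d\mathcal M_t}\le1$. Substituting the last display in
$\log\mathcal D_t$, we get
\begin{multline*}
\Xi_t+\frac1d\log\mathcal D_t+\mathcal M_t
=(H'-\alpha Y)(Z_t)-(H'-\alpha Y)(Z_0)-\varsigma_t|Z_t|^2\\
+\int_0^t\Bigl(\alpha|V|^2-2\alpha U-\alpha^2|X|^2-\frac12|\beta|^2\Bigr)du .
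\end{multline*}
Now $H'-\alpha Y=G_t-(\alpha^2+\frac\alpha{1+t})|x|^2$. Differentiating the last
term along the path and completing the square, the right-hand side becomes
\[
J_t-G_0(Z_0)-2\alpha\int_0^tG_u(Z_u)\,du
+\int_0^t\Bigl(2\alpha|V-\theta_uX|^2+\frac{\alpha|X|^2}{2(1+u)^2}
-\frac12|\beta|^2\Bigr)du,
\]
where $\theta_u=\alpha+\frac1{2(1+u)}\le1$. We have
$|Z|^2\le2|V-\theta_uX|^2+3|X|^2$, and $\frac12|\beta|^2\le\varsigma_u|Z|^2$ for
$u\le T$. So the last integrand is at least
$\varsigma_u|Z|^2\ge2\alpha\varsigma_u|Z|^2$. We conclude that for $t\le T$
\[
d\,\xi_t\le\bigl(d\,\Xi_t+\log(\mathcal D^-\mathcal D_t)\bigr)
-\log\mathcal D^-+d\,\mathcal M_t .
\]
Take positive parts and expectations. The first and third terms are bounded by
\eqref{eq:jar} and \eqref{eq:dv}. For the second,
$\E(-\log\mathcal D^-)^+\le\E[-\log\mathcal D^-]+\log2\le Cdsr^2+\log2$.
This gives $\E\xi_t^+\le C\log(r(1+t))$, and by Jensen's inequality
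\[
\E\int_0^T2\alpha e^{-2\alpha t}\xi_t^+\,dt\le C\log r .
\]

\proofstep{Conclusion}
If $C_5$ is large, the last integral is at most $A/8$ with probability at least
$\frac78$. Also $\E|Z_0-z|^2\le C(s^2r^2+s)$. So if $c$ is small, then
$|Z_0-z|\le1/r$ with probability at least $\frac78$, and in this case
$G_0(Z_0)\le-A+C\le-A/2$. Suppose that both events occur.
The function $I_t=\int_0^tJ_u\,du$ satisfies
$I_t'=2\alpha I_t+G_0(Z_0)+\xi_t$. Since $\alpha T\ge1$,
\[
2\alpha e^{-2\alpha T}I_T
=\int_0^T2\alpha e^{-2\alpha t}\bigl(G_0(Z_0)+\xi_t\bigr)dt
\le-\frac A2(1-e^{-2})+\frac A8\le-\frac A4 .
\]
Finally $J_t\ge-C|X_t|^2$, so $\int_0^T|X_t|^2dt\ge e^{2\alpha T}$ when $C_5$ is
large.
\end{proof}

\section{Convergence of the particle system}\label{sec:ps}

We assume \eqref{eq:phi}, \eqref{eq:R} and \eqref{eq:Q}. By
Lemma~\ref{lem:smooth} we may also assume that $D\Phi$ is Lipschitz, as long as
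its Lipschitz constant does not enter the bounds. Then \eqref{eq:ps} is the
Langevin equation with potential $U^N(\mathbf x)=NF(\mu_{\mathbf x})$.
We write $m_t$ for the law of $\mathbf Z_t$ and for its density, $F$ for
$F(\mu_{\mathbf x})$, and $y$ for $\av\Phi$.

\subsection{A priori estimates}

Define the energy and the free energy per particle by
\[
E=F+\frac12\av{|v|^2},\qquad
\mathcal F_t=\E E(\mathbf Z_t)+\frac\tau N\int m_t\log m_t+\tau d\log\tau .
\]
By Euler's identity, the generator of \eqref{eq:ps} satisfies
\begin{equation}\label{eq:Nvirial}
\mathcal AE=\tau d-\av{|v|^2},\qquad
\mathcal A\av Y=\av{|v|^2}-2\av{U_y}.
\end{equation}
By convexity of $R$,
\begin{equation}\label{eq:euler}
\av{U_y}=\bigl(\nabla R(y),y\bigr)_{\mathcal H}+\frac\lambda2\av{|x|^2}
\ge F-R(0)\ge F-L .
\end{equation}

\begin{lem}\label{lem:apriori}
The system does not explode, and
$\sup_{t\ge0}\E\bigl(E(\mathbf Z_t)+\av{|z|^2}_t\bigr)^2\le Q^C$.
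For $t\ge1$,
\begin{equation}\label{eq:sandwich}
\bigl|\mathcal F_t-\E E(\mathbf Z_t)\bigr|\le C\tau d\log Q .
\end{equation}
\end{lem}

\begin{proof}
Let $\mathcal L=E+\frac12\av Y=F+\frac14\av{|v|^2+|x+v|^2}$. Then
$E+\av{|z|^2}\le C\mathcal L$ and $\mathcal L\le3E/\lambda$. By
\eqref{eq:Nvirial} and \eqref{eq:euler},
\begin{equation}\label{eq:lyap}
\mathcal A\mathcal L\le2L-E\le2L-\lambda\mathcal L/3 .
\end{equation}
Moreover $\tau|\nabla_{\mathbf v}\mathcal L|^2=\frac\tau N\av{|v+x/2|^2}\le2\mathcal L$.
So $\mathcal A\mathcal L^2\le C\mathcal L-2\lambda\mathcal L^2/3$. Since
$\E\mathcal L(\mathbf Z_0)^2\le CQ$, the first two claims follow.

Comparison with a Gaussian gives
$\frac1N\int m_t\log m_t\ge-d\log(\pi e\,\E\av{|z|^2}_t/d)$. As
$\tau d\ge1/Q$, this is the lower bound in \eqref{eq:sandwich}.

For the upper bound, note that the velocity drift $\mathbf f$ in \eqref{eq:ps}
satisfies $|\mathbf f|^2\le CN(1+\mathcal L)^2$. Let $\Gamma$ be the law at time
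$s\le1$ of the free process started from $m_{t-s}$. By Girsanov's theorem,
$\KL(m_t|\Gamma)\le NsQ^C/\tau$, which is at most $Nd$ for a suitable
$s=Q^{-C}$. The density of $\Gamma$ is at most $(\tau s^2)^{-Nd}$. Therefore
$\frac1N\int m_t\log m_t\le d-d\log(\tau s^2)$.
\end{proof}

Let $\pi=e^{-NE/\tau}d\mathbf z$ and $f_t=dm_t/d\pi$. Fix $t\ge1$ and $T>0$, and
let $\mathbb M$ be the path measure of Lemma~\ref{lem:rev} for the potential
$U^N$. The law of $(\mathbf Z_{t+s})_{s\le T}$ is
$P=f_t(\mathbf Z_0)\mathbb M$. The measure $P'=f_{t+T}(\mathbf Z_T)\mathbb M$ is
also a probability, and by Lemma~\ref{lem:rev} its image under $\Theta$ is the
law of a solution of \eqref{eq:ps}. From the definitions,
\begin{equation}\label{eq:diss}
\KL(P|P')=\E\bigl[\log f_t(\mathbf Z_t)-\log f_{t+T}(\mathbf Z_{t+T})\bigr]
=\frac N\tau\,(\mathcal F_t-\mathcal F_{t+T}).
\end{equation}
In particular $\mathcal F$ is nonincreasing on $[1,\infty)$.

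\paragraph{Unstable configurations.}
Let $\delta=\lambda\tau d\ge Q^{-2}$ and
\[
\mathcal U=\Bigl\{\mathbf z:\ F\le2L,\ \av{|v|^2}\le1,\
\min_{|x|=1}U_y(x)\le-\delta\Bigr\}.
\]
On $\mathcal U$ we have $|\nabla U_y(x)|\le(K-1)|x|$, $\av{|x|^2}\le4LQ$ and
$\av{|z|^2}\le5LQ$. In particular, at least $N/2$ neurons satisfy
$|z^i|^2\le10LQ$. By homogeneity, dividing a neuron by $\sqrt{\tau d}$ changes
its temperature to $1/d$ and leaves its potential unchanged. We fix
\[
A=C_0\log Q,\qquad r^2=10LAQ^2,
\]
where $C_0=C_0(L)$ is so large that
$A\ge\max\{2K,\ C_4,\ C_5\log(C_4r)\}$ and $r^4e^{-A}\le1/Q$.
The rescaled neurons just mentioned have norm at most $r$.

Our aim is to bound the probability of $\mathcal U$ by the decrease of the free
energy.

\subsection{Motion of the network costs free energy}

Let $\Psi=(\av\Phi,\av{|x|^2})\in\mathcal H\times\R$.

\begin{lem}\label{lem:slow}
Let $T$ and $1/\eta$ belong to $[1,(dQ)^C]$. There is a constant $C'$, depending
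only on $C$ and $L$, such that for $t\ge1$
\[
\Prob\Bigl(\mathbf Z_t\in\mathcal U,\ \sup_{s\le T}\|\Psi_{t+s}-\Psi_t\|\ge\eta\Bigr)
\le(dQ)^{C'}(\mathcal F_t-\mathcal F_{t+T})+4e^{-N/(dQ)^{C'}} .
\]
\end{lem}

\begin{proof}
Let $\chi:\R\to[0,1]$ be Lipschitz, equal to $1$ below $5LQ$ and to $0$ above
$6LQ$. Set $G(\mathbf x)=\chi(\av{|x|^2})D\Psi(\mathbf x)$. This operator is
Lipschitz in $\mathbf x$, and $\|G\|_{\mathrm{HS}}^2\le CdQ/N$. For a path
$\omega=(\mathbf X,\mathbf V)$ on $[0,T]$, define by Riemann--Stieltjes
integration
\[
M_s(\omega)=\int_0^sG(\mathbf X_u)\bigl[d\mathbf V_u
+(\nabla U^N(\mathbf X_u)+\mathbf V_u)\,du\bigr],\qquad
M^*=\sup_{s\le T}\|M_s\|.
\]
Reversing time changes only the sign of the friction term. So
\[
2\int_0^sG(\mathbf X_u)\mathbf V_u\,du=M_s(\omega)-(M_T-M_{T-s})(\Theta\omega).
\]
On the event in the statement, let $s$ be the first time at which $\Psi$ has
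moved by $\eta$. The cutoff equals $1$ until then, so the left-hand side has norm
$2\eta$. Hence $\omega$ or $\Theta\omega$ belongs to
$\mathcal E=\{M^*\ge\eta/2\}$.

Under the law of any solution of \eqref{eq:ps}, $M$ is a continuous martingale
whose bracket $[M]$ has trace at most $CdQT/N$. For $\kappa>0$, It\^o's formula
shows that $\cosh(\kappa\|M\|)\exp(-\frac12\kappa^2\operatorname{tr}[M])$ is a
supermartingale, as in \cite{Pin}. Optimizing over $\kappa$, we find that
$\mathcal E$ has probability at most $2e^{-2\theta}$, with $\theta=N/(dQ)^C$.
This applies to $P$ and to the image of $P'$ under $\Theta$. Now use
\eqref{eq:dv} with $\zeta=\theta\mathbf 1\{\Theta\omega\in\mathcal E\}$, together
with \eqref{eq:diss}:
\[
\theta\,P(\Theta\omega\in\mathcal E)
\le\frac N\tau(\mathcal F_t-\mathcal F_{t+T})+2e^{-\theta}.
\]
Since $1/\tau\le dQ$, this proves the lemma when $\theta\ge1$. When $\theta<1$
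the bound is trivial.
\end{proof}

\subsection{Parallel search}

\begin{prop}\label{prop:wide}
There are $C$ and $T_0\le(dQ)^C$ such that, for $N\ge(dQ)^C$ and $t\ge1$,
\[
\Prob(\mathbf Z_t\in\mathcal U)\le\frac CQ
+(dQ)^C\Bigl(1+\frac{e^{Cd\log^2Q}}N\Bigr)(\mathcal F_t-\mathcal F_{t+T_0}).
\]
\end{prop}

\begin{proof}
Put $r_1=C_4r$, $T_1=C_4r^2$ and $p=r^{-C_4Ad}$, so that
$p\ge e^{-Cd\log^2Q}$. Choose $T_2=(dQ)^C\ge r_1^2$ so large that, with
$T_0=T_1+T_2+1$,
\begin{equation}\label{eq:T2}
e^{2T_2/r_1^2}>600\,LQ^2T_0\,p^{-2}.
\end{equation}
Let $\eta=1/(3dr_1T_0)$. Start the system at a point of $\mathcal U$, and let
$\sigma$ be the first time at which $\|\Psi_s-\Psi_0\|\ge\eta/L^2$. We claim that
\begin{equation}\label{eq:claim}
\Prob(\sigma\le T_0)\ge c\min(1,Np^2).
\end{equation}
Given this, the Markov property and Lemma~\ref{lem:slow} yield
\[
c\min(1,Np^2)\,\Prob(\mathbf Z_t\in\mathcal U)
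\le(dQ)^{C'}(\mathcal F_t-\mathcal F_{t+T_0})+4e^{-N/(dQ)^{C'}}.
\]
The last term is at most $p^2/Q$ when $N\ge(dQ)^C$ with $C$ large, and the
proposition follows. It remains to prove \eqref{eq:claim}.

\proofstep{Freezing the potential}
Let $U=U_{y_0}$ and $H=U+\frac12|v|^2$. Before time $\sigma$ we have
$|\nabla U_{y_s}(x)-\nabla U(x)|\le\eta|x|$. Define
$\bar Z^i=Z^i/\sqrt{\tau d}$ up to time $\sigma$. After $\sigma$, continue
$\bar Z^i$ by the unperturbed equation \eqref{eq:one} with the same Brownian
motion. Then $\bar Z^i$ solves \eqref{eq:one} for all times, with a perturbation
$|\beta^i|\le\eta|\bar X^i|$. We consider only the $n\ge N/2$ indices with
$|\bar Z^i_0|\le r$.

\proofstep{Counting successful searches}
Let $\sigma_i$ be the hitting time of $\{H\le-A\}$ by $\bar Z^i$, and
$\vartheta_i$ its exit time from $B_{r_1}$. Say that $i$ \emph{succeeds} if
$\sigma_i\le T_1$ and $\sigma_i<\vartheta_i$. Up to time $\vartheta_i$, the
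process $\bar Z^i$ is the solution of the unperturbed equation driven by
\[
\hat W^i=W^i+\int_0^\cdot u^i_s\,ds,\qquad
u^i_s=\sqrt{d/2}\,\beta^i_s\mathbf 1\{s<\vartheta_i\}.
\]
So success means that $\hat W^i$ belongs to a fixed set of paths. This set has
Wiener measure at least $p$ by Proposition~\ref{prop:search}. Also
$|u^i|^2\le d\eta^2r_1^2\le1/T_1$. Let $\nu=np^2/6$ and
$k=\lfloor\nu\rfloor+1$. By Lemma~\ref{lem:trials}, at least $k$ indices succeed
with probability at least $\frac14\min(1,\nu)$.

\proofstep{Amplification}
Select the first $k$ indices to succeed, or all of them if there are fewer,
breaking ties by index. Whether $i$ is selected is known at time $\sigma_i$.
By Proposition~\ref{prop:growth} with radius $r_1$ and horizon $T_2$, a selected
index satisfies
\[
\int_0^{T_0}|\bar X^i_s|^2ds\ge e^{2T_2/r_1^2}
\]
with probability at least $\frac34$, conditionally on the past at time
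$\sigma_i$. Let $n'\le k$ be the number of selected indices that do so. Then
$\E n'\ge\frac3{16}k\min(1,\nu)$. If $\nu<1$, then $k=1$ and
$\Prob(n'=1)\ge3\nu/16$. If $\nu\ge1$, then
$\Prob(n'\ge k/10)\ge\frac3{16}-\frac1{10}$. Since $k>\nu\ge Np^2/12$, in both
cases
\[
\Prob\bigl(n'\ge Np^2/120\bigr)\ge c\min(1,Np^2).
\]
Suppose that this event occurs and that $\sigma>T_0$. Then
$\av{|x|^2}_s\le5LQ$ on $[0,T_0]$, and so
\[
\frac{Np^2}{120}\,e^{2T_2/r_1^2}\le\sum_i\int_0^{T_0}|\bar X^i_s|^2ds
\le\frac{5LQNT_0}{\tau d}\le5LQ^2NT_0 .
\]
This contradicts \eqref{eq:T2}, which proves \eqref{eq:claim}.
\end{proof}

\subsection{Narrow networks}

The next bound gains nothing from the width, but it has the optimal exponent.

\begin{prop}\label{prop:narrow}
There is $C$ such that, for $N\ge(dQ)^C$, some $s\in(0,1]$ and all $t\ge1$,
\[
\Prob(\mathbf Z_t\in\mathcal U)\le\frac CQ
+N^CQ^{Cd}(\mathcal F_t-\mathcal F_{t+s}).
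\]
\end{prop}

\begin{proof}
\proofstep{Small dissipation makes the density locally constant}
Let $P_s$ be the transition kernel of \eqref{eq:ps}. Put $\phi=\sqrt{f_t}$ and
\[
\mathsf e(\mathbf z)=\int\Bigl(\phi(\mathbf z)-\sqrt{f_{t+s}(\mathbf w)}\Bigr)^2
P_s(\mathbf z,d\mathbf w).
\]
The integral of $\mathsf e$ against $\pi$ is the squared Hellinger distance
between the measures $P$ and $P'$ of \eqref{eq:diss} with $T=s$. Hence
\begin{equation}\label{eq:hell}
\int\mathsf e\,d\pi\le\frac N\tau(\mathcal F_t-\mathcal F_{t+s}).
\end{equation}
The velocity drift satisfies $|\mathbf f|^2\le CN(1+\av{|z|^2})^3$, and
$N\ge dQ$. By the theorems of Girsanov and Pinsker we can choose $s=N^{-C}$ so
that, on $\{\av{|z|^2}\le6LQ\}$, the kernel $P_s$ is within $\frac16$ of the free
kernel in total variation. We then choose $h=N^{-C'}$ so that the free kernels
from two points at distance at most $h$ are within $\frac16$ of each other.
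For two such points $\mathbf z,\mathbf z'$ of this set, the measures
$P_s(\mathbf z,\cdot)$ and $P_s(\mathbf z',\cdot)$ have a common part of mass at
least $\frac12$. Integrating over the common part gives
\begin{equation}\label{eq:step}
\bigl(\phi(\mathbf z)-\phi(\mathbf z')\bigr)^2
\le4\bigl(\mathsf e(\mathbf z)+\mathsf e(\mathbf z')\bigr).
\end{equation}

\proofstep{Freezing all neurons but one}
Fix $i$. Let $y^i=\frac1N\sum_{j\ne i}\Phi(x^j)$ and $U=U_{y^i}$. Call the tuple
$(z^j)_{j\ne i}$ \emph{admissible} if $\frac1N\sum_{j\ne i}|z^j|^2\le5LQ$, if
$U$ satisfies \eqref{eq:K}, and if $\min_{|x|=1}U\le-\delta/2$. When
$\mathbf z\in\mathcal U$ and $|z^i|^2\le10LQ$, we have $\|y^i-y\|\le CQ/N$, so
the tuple is admissible for $N\ge(dQ)^C$.

Fix an admissible tuple. Write $z^i=\sqrt{\tau d}\,z$, regard $\phi$ and
$\mathsf e$ as functions of $z$, and put $H=U+\frac12|v|^2$. Taylor's formula for
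$R$ shows that, as a function of $z\in\overline B_{2r}$, the density of $\pi$ is
proportional to $e^{-dH(z)-\theta(z)}$, where
$0\le\theta\le Cr^4/(N\tau)\le1$. For these $z$ we also have
$\av{|z|^2}\le6LQ$, so \eqref{eq:step} applies.

\proofstep{Paths}
Choose $z_*=(x_*,0)$ with $H(z_*)=-3A$ and $|z_*|^2\le6A/\delta\le r^2$.
To each $z\in\overline B_r$ we attach a path.
\begin{itemize}
\item If $H(z)\ge-A$, follow $\kappa z$ for $\kappa$ from $1$ down to $r^{-2}$,
and then $r^{-2}z+\kappa z_*$ for $\kappa$ from $0$ to $1$.
\item If $H(z)<-A$, follow $\kappa z$ for $\kappa$ from $1$ to $2$.
\end{itemize}
The paths stay in $\overline B_{2r}$. We have $H(\kappa z)=\kappa^2H(z)$ and
$H(r^{-2}z+\kappa z_*)\le-3\kappa^2A+2K$. In each of the two cases, discretize
the parameter into $n\le N^C$ steps, so that every step has length at most $h$.
This gives similarities $\gamma_0=\mathrm{Id},\gamma_1,\dots,\gamma_n$, with
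Jacobians at least $r^{-4d}$, such that
\[
H(\gamma_jz)\le H(z)+2A\quad\text{for all $j$},\qquad H(\gamma_nz)\le H(z)-A .
\]
By \eqref{eq:step},
$\phi(z)^2\le2\phi(\gamma_nz)^2+16n\sum_{j=0}^n\mathsf e(\gamma_jz)$.
Multiply by $e^{-dH(z)}$, integrate, and change variables in each term:
\[
\int_{B_r}\phi^2e^{-dH}
\le C(r^4e^{-A})^d\int_{B_{2r}}\phi^2e^{-dH}
+Cn^2(r^4e^{2A})^d\int_{B_{2r}}\mathsf e\,e^{-dH}.
\]

\proofstep{Conclusion}
Integrate over the admissible tuples. Using $\int\phi^2d\pi=1$, the inequality
$r^4e^{-A}\le1/Q$ and \eqref{eq:hell}, we obtain
\[
\Prob\bigl(\mathbf Z_t\in\mathcal U,\ |Z^i_t|^2\le10LQ\bigr)
\le\frac CQ+N^CQ^{Cd}(\mathcal F_t-\mathcal F_{t+s}).
\]
On $\mathcal U$ the second condition holds for at least half of the indices.
Averaging over $i$ completes the proof.
\end{proof}

\subsection{Proof of the upper bounds}\label{sec:end}

\begin{proof}[Proof of Theorems~\ref{thm:wide} and~\ref{thm:narrow}]
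We first claim that in every configuration
\begin{equation}\label{eq:point}
\tfrac12(F-F_*)\le\av{U_y}+2L\tau d+L\mathbf 1_{\mathcal U}+L\av{|v|^2}.
\end{equation}
If $F>2L$, or $\av{|v|^2}>1$, or $\mathbf z\in\mathcal U$, this follows from
\eqref{eq:euler}. In the remaining case $U_y(x)\ge-\delta|x|^2$ for all $x$.
Any measure $m$ with $F(m)\le L$ has second moment at most $2L/\lambda$. By
convexity,
\[
F-F(m)\le\av{U_y}-\int U_y\,dm\le\av{U_y}+2L\delta/\lambda .
\]
Taking the infimum of $F(m)$ over such $m$ proves \eqref{eq:point}.

Propositions~\ref{prop:wide} and~\ref{prop:narrow} both have the form
\[
\Prob(\mathbf Z_t\in\mathcal U)\le C\tau d+\Gamma\,(\mathcal F_t-\mathcal F_{t+T_0})
\qquad(t\ge1).
\]
Denote by a bar the average of an expectation over $t\in[1,1+T]$. The function
$\mathcal F$ is nonincreasing, and $|\mathcal F_t|\le Q^C$ by
Lemma~\ref{lem:apriori}. Hence
$\overline{\mathbf 1_{\mathcal U}}\le C\tau d+\Gamma T_0Q^C/T$.
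By \eqref{eq:Nvirial} and Lemma~\ref{lem:apriori},
\[
\overline{\av{|v|^2}}\le\tau d+Q^C/T,\qquad
\overline{\av{U_y}}\le\tau d/2+Q^C/T .
\]
Take $T=Q^{C}(1+\Gamma T_0)$ with $C$ large. Then \eqref{eq:point} gives
$\overline E\le F_*+C\tau d$. So there is $t_0\in[1,1+T]$ with
$\E E(\mathbf Z_{t_0})\le F_*+C\tau d$. For every $t\ge1+T$, the monotonicity of
$\mathcal F$ and \eqref{eq:sandwich} now give
\[
\E F(\mu_{\mathbf X_t})\le\mathcal F_t+C\tau d\log Q
\le\mathcal F_{t_0}+C\tau d\log Q\le F_*+C\tau d\log Q .
\]
The two values of $\Gamma T_0$ give the two theorems.
\end{proof}

\appendix

\section{Nonsmooth features}

\begin{lem}\label{lem:smooth}
Under \eqref{eq:phi}, \eqref{eq:R} and \eqref{eq:Q}, the system \eqref{eq:ps} has
a global weak solution, which is unique in law and has a density at positive
times. If Theorems~\ref{thm:wide} and~\ref{thm:narrow} hold whenever $D\Phi$ is
Lipschitz, then they hold in general.
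\end{lem}

\begin{proof}
Let $\rho_j$ be a smooth approximation of the identity on $SO(d)$, and let
$\Phi_j(x)=\int\Phi(Ox)\rho_j(dO)$. This map satisfies \eqref{eq:phi} with the
same $L$. It is smooth away from $0$, so $D\Phi_j$ is Lipschitz by homogeneity.
Moreover $\Phi_j\to\Phi$ locally uniformly and $D\Phi_j\to D\Phi$ in
$L^2_{\mathrm{loc}}$, hence almost everywhere along a subsequence. Let $F_j$ and
$P^j$ be the corresponding functional and law.

The drift of \eqref{eq:ps} is measurable and locally bounded. By Girsanov's
theorem, a solution exists and is unique in law up to the exit time $\vartheta_n$
from $B_n\subset\R^{2dN}$. Its law $P$, stopped at $t\wedge\vartheta_n$, has a
density with respect to that of the free process, and so does $P^j$. The free
process has a density at positive times, so the Girsanov densities of $P^j$
converge in probability to that of $P$. By Scheff\'e's lemma they converge in
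$L^1$.

By \eqref{eq:lyap}, $P^j(\vartheta_n\le t)\to0$ as $n\to\infty$, uniformly in
$j$. Thus the solution does not explode, and $P^j\to P$ in total variation on
$[0,t]$. Since $0\le F_j\to F$, it follows that
$\E F(\mu_{\mathbf X_t})\le\liminf_j\E^jF_j(\mu_{\mathbf X_t})$.
Finally $\limsup_j\inf F_j\le F_*$, so \eqref{eq:goal} passes to the limit.
\end{proof}

\section{Independent trials under adapted perturbations}

\begin{lem}\label{lem:trials}
Let $W^1,\dots,W^n$ be independent Brownian motions on $[0,T]$ in a common
filtration. Let $\hat W^i=W^i+\int_0^\cdot u^i_s\,ds$, where the $u^i$ are
progressively measurable and $|u^i|^2\le1/T$. Let $S_1,\dots,S_n$ be Borel sets
of paths, each of Wiener measure at least $p$. With $\nu=np^2/6$, the number
$\mathsf N$ of indices such that $\hat W^i\in S_i$ satisfies
\[
\Prob(\mathsf N>\nu)\ge\tfrac14\min(1,\nu).
\]
\end{lem}

\begin{proof}
Under an equivalent measure, the $\hat W^i$ are independent Brownian motions.
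Let $h^i_t$ be the conditional probability of $\{\hat W^i\in S_i\}$ under that
measure, given the past at time $t$. By martingale representation,
$dh^i=\zeta^i\cdot d\hat W^i$. Under the original measure, the drift of
$(h^i)^2$ is
\[
|\zeta^i|^2+2h^i\zeta^i\cdot u^i\ge-(h^i)^2/T .
\]
So $g^i_t=e^{t/T-1}(h^i_t)^2$ is a submartingale with values in $[0,1]$.
It satisfies $g^i_0\ge p^2/e$ and $g^i_T=\mathbf 1\{\hat W^i\in S_i\}$.
For $i\ne j$, the martingale parts of $g^i$ and $g^j$ are orthogonal.
By It\^o's formula, $\prod_i(1-g^i/2)$ is therefore a bounded supermartingale,
and
\[
\E\,2^{-\mathsf N}\le\bigl(1-p^2/(2e)\bigr)^n\le e^{-\nu}.
\]
Hence $\Prob(\mathsf N>\nu)\ge1-(2/e)^\nu\ge(1-2/e)\min(1,\nu)$.
\end{proof}

\end{document}
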